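\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Sc}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Scattering for perturbations of media]
{A contraction argument in scattering theory for perturbations of media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(D)$ be a self-adjoint elliptic system with constant coefficients, and
let $M_0(x)$, $M(x)$ be measurable, bounded and uniformly positive definite
matrices. A theorem of D.~R.~Yafaev states that $M_0^{-1}P(D)$ and $M^{-1}P(D)$
have isometric and complete wave operators whenever
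$M(x)-M_0(x)=O(|x|^{-\rho})$ with $\rho>d$. We give a short proof under the
same hypotheses. Its analytic part consists of the Leibniz formula and one
geometric series in the Hilbert--Schmidt class. The corresponding theorem for
the wave equation is obtained in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The trace-class method of scattering theory, unlike the smooth one, needs no
spectral analysis of the unperturbed operator (see the books \cite{RS,Y1}). It
is therefore the natural tool when the background medium is itself irregular.
For the Schr\"odinger operator with an arbitrary bounded background potential it
was used by M.~Sh.~Birman and D.~R.~Yafaev in \cite{BY}.

This note concerns the operators
\begin{equation}\label{eq:H}
H_0=M_0^{-1}(x)P(D),\qquad H=M^{-1}(x)P(D),\qquad x\in\R^d,
\end{equation}
where $P(D)$ is an elliptic differential operator and $M_0$, $M$ are measurable
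Hermitian $k\times k$ matrix-functions such that
\begin{equation}\label{eq:M}
0<c_0\le M_0(x)\le c_1<\infty,\qquad 0<c_0\le M(x)\le c_1<\infty .
\end{equation}
Yafaev proved in \cite[Theorem~4.3]{Y2} that the condition
\begin{equation}\label{eq:V}
|M(x)-M_0(x)|\le C\langle x\rangle^{-\rho},\qquad \rho>d,\qquad
\langle x\rangle=(1+|x|^2)^{1/2},
\end{equation}
guarantees the existence, isometry and completeness of the wave operators for
this pair. We prove this theorem anew in \S4. In \S5 we deduce its analogue for
the wave equation, without the restriction $d\le3$ imposed in
\cite[Theorem~5.2]{Y2}.

The case of a constant matrix $M_0$ goes back to Birman \cite{B}; see also
\cite{ReSi}. Both \cite{B} and \cite{Y2} start from the abstract criterion of
A.~L.~Belopolskii and Birman \cite{BB}. As noted in \cite[Remark~4.4]{Y2}, its
trace condition is satisfied if the spectral measure $E$ of $H$, and likewise
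that of $H_0$, obeys
\begin{equation}\label{eq:HS}
\langle x\rangle^{-r}E(\Lambda)\in\Sc_2,\qquad r>d/2,
\end{equation}
for bounded intervals $\Lambda$; here $\Sc_2$ is the Hilbert--Schmidt class.
All the difficulty lies in \eqref{eq:HS}: since $M$ is not smooth, high powers
of the resolvent of $H$ do not map into Sobolev spaces of high order. In
\cite{Y2} the operators $\langle x\rangle^{-r}(H-z)^{-n}$ are followed through
the scale of Schatten classes $\Sc_p$ by induction in $n$. This takes an
$\Sc_p$-criterion for the operators $a(x)b(D)$ with arbitrary $p\ge1$, the
H\"older inequality for these classes, and two weighted estimates proved by
complex interpolation. It is the only earlier proof of the full theorem known
to us.

We use none of these tools, and no resolvents. The observation is that
$T=\langle x\rangle^{-r}E(\Lambda)$ satisfies a closed linear equation, namely
$P(D)T=MTB$ up to terms of lower order, with the bounded operator
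$B=HE(\Lambda)$. The part of $T$ at frequencies $|\xi|\le N$ is obviously
Hilbert--Schmidt. At frequencies $|\xi|>N$ we divide the equation by $P(D)$ and
find that the remaining part equals $\mathcal LT$, where the linear map
$\mathcal L$ has norm $O(N^{-1})$ both on bounded and on Hilbert--Schmidt
operators. Thus $T$ is the sum of a geometric series in $\Sc_2$.

The underlying device is borrowed from the theory of the Sylvester equation
$AX-XB=Y$ with separated spectra, where a solution inherits the operator ideal
of the right-hand side; see \cite{DK,F} and the survey \cite{BR}. Commuting the
weight with $P(D)$ is a step we share with \cite{Y2}. The passage from
\eqref{eq:HS} to wave operators is standard. We include it in \S3, so that the
only non-elementary result used without proof is the Kato--Rosenblum--Pearson
theorem.

\section{Preliminaries}

{\bf 1.}
We write $\mathfrak B$, $\Sc_1$ and $\Sc_2$ for the bounded, trace class and
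Hilbert--Schmidt operators, and $\|\cdot\|_2$ for the norm of the Banach space
$\Sc_2$. Recall that
\begin{equation}\label{eq:ideal}
\|X\|\le\|X\|_2,\qquad \|B_1XB_2\|_2\le\|B_1\|\,\|X\|_2\,\|B_2\|,
\end{equation}
and that a product of two Hilbert--Schmidt operators is in $\Sc_1$. These
classes do not change if the scalar product of the underlying space is replaced
by an equivalent one.

\medskip

{\bf 2.}
Let $L_2=L_2(\R^d;\mathbb C^k)$ and $D=-i\nabla$. A function of $x$ is
identified with the operator of multiplication by it, and $b(D)$ is
multiplication by $b(\xi)$ after the unitary Fourier transform $\Phi$. If
$\chi$ and $w$ are bounded square integrable scalar functions, then
\begin{equation}\label{eq:kernel}
\chi(D)w\in\Sc_2,
\end{equation}
because $\Phi\chi(D)w$ has the square integrable kernel
$(2\pi)^{-d/2}\chi(\xi)e^{-i\langle x,\xi\rangle}w(x)$.

Let $A(\xi)$ be a matrix polynomial, $A^{(\alpha)}=\partial_\xi^\alpha A$, and
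let $w$ be a smooth scalar function bounded together with its derivatives. We
need the Leibniz formula in the transposed form
\begin{equation}\label{eq:Leib}
w\,A(D)u=\sum_{\alpha}\frac{i^{|\alpha|}}{\alpha!}\,
A^{(\alpha)}(D)\big((\partial^\alpha w)u\big),\qquad u\in L_2,
\end{equation}
understood in the sense of distributions. It results from repeated use of the
identity $wD_ju=D_j(wu)+i(\partial_jw)u$.

\section{Wave operators in a pair of spaces}

{\bf 1.}
Let $H_0$, $H$ be self-adjoint operators in Hilbert spaces $\Hs_0$, $\Hs$, with
spectral measures $E_0$, $E$ and absolutely continuous subspaces $\Hs_0^{ac}$,
$\Hs^{ac}$. Let $\Pi_0$ be the orthogonal projection onto $\Hs_0^{ac}$, and let
$J:\Hs_0\to\Hs$ be bounded.

\begin{definition}
The wave operators are the limits
\[
W_\pm(H,H_0;J)=\slim_{t\to\pm\infty}e^{iHt}Je^{-iH_0t}\Pi_0 .
\]
They are called isometric if they preserve the norm on $\Hs_0^{ac}$, and
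complete if, in addition, their ranges coincide with $\Hs^{ac}$.
\end{definition}

A wave operator intertwines $H_0$ and $H$, so its range is always contained in
$\Hs^{ac}$. The Kato--Rosenblum--Pearson theorem (\cite{Pe}; see also
\cite[Chapter~6]{Y1}) reads as follows.

\begin{theorem}\label{th:Pe}
If $J\mathcal D(H_0)\subset\mathcal D(H)$ and $HJ-JH_0$ extends to an operator
of class $\Sc_1$, then $W_\pm(H,H_0;J)$ exist.
\end{theorem}

{\bf 2.}
Now let $P$ be any self-adjoint operator in $L_2$, and let $M_0$, $M$ satisfy
\eqref{eq:M}. Denote by $\Hs_0$ and $\Hs$ the space $L_2$ with the equivalent
scalar products $(M_0f,g)_{L_2}$ and $(Mf,g)_{L_2}$. The operators
$H_0=M_0^{-1}P$ and $H=M^{-1}P$, both defined on $\mathcal D(P)$, are
self-adjoint in $\Hs_0$ and $\Hs$, respectively. Let $I_0:\Hs_0\to\Hs$ and
$I_1:\Hs\to\Hs_0$ be the identity maps, and put $V=M-M_0$. Then
$I_0^*=M_0^{-1}M=I_1+M_0^{-1}V$.

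The next statement is a special case of the Belopolskii--Birman theorem
(\cite{BB}; see also \cite[Theorem~XI.13]{RS} and \cite{Y1}), and we prove it by
the usual spectral cut-off. A reader who knows that theorem needs only
formula \eqref{eq:trace}.

\begin{proposition}\label{pr:red}
Let $V=GUG$, where $U$ and $G=G^*$ are bounded in $L_2$. Suppose that
$GE_0(\Lambda)\in\Sc_2$ and $GE(\Lambda)\in\Sc_2$ for all intervals
$\Lambda=[-a,a]$. Then the wave operators
\begin{equation}\label{eq:W}
W_\pm(H,H_0;I_0),\qquad W_\pm(H_0,H;I_1),\qquad W_\pm(H_0,H;I_0^*)
\end{equation}
exist and are isometric and complete.
\end{proposition}

\begin{proof}
Set $J=E(\Lambda)I_0E_0(\Lambda)$. The adjoint of $GE(\Lambda):\Hs\to L_2$ is
$E(\Lambda)M^{-1}G$. Since $HI_0-I_0H_0=-M^{-1}VH_0$, we have
\begin{equation}\label{eq:trace}
HJ-JH_0=-\big(GE(\Lambda)\big)^*\,U\,\big(GE_0(\Lambda)\big)\,H_0E_0(\Lambda)
\in\Sc_1 .
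\end{equation}
Take $f\in\Hs_0^{ac}$ with bounded spectral support; such vectors are dense in
$\Hs_0^{ac}$. Put $u(t)=e^{-iH_0t}f$ and $g(t)=e^{iHt}I_0u(t)$. For large $a$,
the function $E(\Lambda)g(t)=e^{iHt}Ju(t)$ has limits as $t\to\pm\infty$ by
Theorem~\ref{th:Pe}. Moreover, uniformly in $t$,
\[
\|g(t)-E(\Lambda)g(t)\|_{\Hs}\le a^{-1}\|Hg(t)\|_{\Hs}
=a^{-1}\|M^{-1}M_0H_0u(t)\|_{\Hs}\le Ca^{-1}\|H_0f\|_{\Hs_0}.
\]
Letting $a\to\infty$, we see that $g(t)$ has limits too, so that
$W_\pm(H,H_0;I_0)$ exist. Next, $u(t)\to0$ weakly by the Riemann--Lebesgue
lemma, and $VE_0(\Lambda)$ is compact. Hence $Vu(t)\to0$ in norm and
\[
\|g(t)\|_{\Hs}^2=\|f\|_{\Hs_0}^2+(Vu(t),u(t))_{L_2}\to\|f\|_{\Hs_0}^2 ,
\]
which is the isometry.

The hypotheses are symmetric in $M_0$ and $M$. Therefore $W_\pm(H_0,H;I_1)$
also exist and are isometric, and $Ve^{-iHt}f\to0$ for $f\in\Hs^{ac}$. As
$I_0^*-I_1=M_0^{-1}V$, the operators $W_\pm(H_0,H;I_0^*)$ exist and coincide
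with $W_\pm(H_0,H;I_1)$. Finally, for $f_0\in\Hs_0^{ac}$ and $f\in\Hs^{ac}$,
each of the equalities $f=W_\pm(H,H_0;I_0)f_0$ and $f_0=W_\pm(H_0,H;I_1)f$
means that $e^{-iHt}f-e^{-iH_0t}f_0\to0$ in $L_2$ as $t\to\pm\infty$. So these
wave operators are mutually inverse maps between $\Hs_0^{ac}$ and $\Hs^{ac}$,
and hence are complete.
\end{proof}

\section{Perturbations of a medium}

{\bf 1.}
In this section $P=P(D)$ is a differential operator whose symbol $A(\xi)$ is a
Hermitian $k\times k$ matrix polynomial of degree $\varkappa\ge1$. It is
self-adjoint on the set of $u\in L_2$ with $A(D)u\in L_2$. Ellipticity means
that the homogeneous part of $A(\xi)$ of degree $\varkappa$ is invertible for
$\xi\ne0$. In this case $A(\xi)^{-1}$ exists for large $|\xi|$ and is
$O(|\xi|^{-\varkappa})$. Consequently,
\begin{equation}\label{eq:ell}
A(\xi)^{-1}\to0\quad\text{and}\quad A(\xi)^{-1}A^{(\alpha)}(\xi)\to0,
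\quad\alpha\ne0,\qquad\text{as }|\xi|\to\infty .
\end{equation}

The following proposition contains all the analysis that we need.

\begin{proposition}\label{pr:main}
Let $P(D)$ be elliptic, let $M$ satisfy \eqref{eq:M}, and let $E$ be the
spectral measure of $H=M^{-1}P(D)$. Then
$\langle x\rangle^{-r}E(\Lambda)\in\Sc_2$ for every $r>d/2$ and every bounded
interval $\Lambda$.
\end{proposition}

\begin{proof}
All operators are considered in $L_2$. Put $w=\langle x\rangle^{-r}$ and
\[
T=wE(\Lambda),\qquad B=HE(\Lambda),\qquad
q_\alpha=\frac{i^{|\alpha|}}{\alpha!}\,\frac{\partial^\alpha w}{w}.
\]
The operators $T$, $B$ and the functions $q_\alpha$ are bounded. We have
$P(D)E(\Lambda)=MHE(\Lambda)=ME(\Lambda)B$. Multiply this equality on the left
by the scalar function $w$, which commutes with $M$, and use \eqref{eq:Leib}:
\begin{equation}\label{eq:Syl}
P(D)T=MTB-\sum_{0<|\alpha|\le\varkappa}A^{(\alpha)}(D)\,q_\alpha T .
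\end{equation}

Let $\chi$ be the characteristic function of a large ball $|\xi|\le N$, and let
$K$ and $K_\alpha$ be the operators with symbols $(1-\chi)A^{-1}$ and
$(1-\chi)A^{-1}A^{(\alpha)}$ (equal to zero in the ball). Multiplying
\eqref{eq:Syl} on the left, in the Fourier representation, by $(1-\chi)A^{-1}$,
we obtain
\begin{equation}\label{eq:fix}
T=\chi(D)T+\mathcal LT,\qquad\text{where}\quad
\mathcal LX=KMXB-\sum_{0<|\alpha|\le\varkappa}K_\alpha q_\alpha X .
\end{equation}
By \eqref{eq:ell}, $\|K\|\to0$ and $\|K_\alpha\|\to0$ as $N\to\infty$. Fix $N$
such that
\[
\|K\|\,\|M\|\,\|B\|+\sum_{0<|\alpha|\le\varkappa}\|K_\alpha\|\,\|q_\alpha\|
\le1/2 .
\]
Then the map $\mathcal L$ has norm at most $1/2$ in $\mathfrak B$ and, by
\eqref{eq:ideal}, also in $\Sc_2$. The first bound allows us to solve
\eqref{eq:fix} by iteration in the operator norm:
\[
T=\sum_{n=0}^\infty\mathcal L^n\big(\chi(D)T\big).
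\]
Since $r>d/2$, the operator $\chi(D)T=\chi(D)wE(\Lambda)$ is in $\Sc_2$ by
\eqref{eq:kernel}. By the second bound the same series converges in $\Sc_2$.
Thus $T\in\Sc_2$.
\end{proof}

{\bf 2.}
Yafaev's theorem follows at once.

\begin{theorem}\label{th:main}
Let $P(D)$ be an elliptic differential operator with Hermitian symbol, and let
$M_0$, $M$ satisfy \eqref{eq:M} and \eqref{eq:V}. Then for the pair
\eqref{eq:H} all the wave operators \eqref{eq:W} exist and are isometric and
complete.
\end{theorem}

\begin{proof}
We have $V=GUG$, where $G=\langle x\rangle^{-\rho/2}$ and
$U=\langle x\rangle^{\rho}V$ is bounded by \eqref{eq:V}.
Proposition~\ref{pr:main} with $r=\rho/2$, applied to $H$ and to $H_0$, gives
the remaining hypotheses of Proposition~\ref{pr:red}.
\end{proof}

\begin{remark}
Ellipticity entered only through \eqref{eq:ell}. Theorem~\ref{th:main} is
therefore true for every Hermitian polynomial symbol with this property, for
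instance for $\xi_1^2+\xi_2^4$ in dimension two. On the other hand, we do not
recover the $\Sc_p$-estimates of resolvent powers of
\cite[Proposition~4.2]{Y2}; the theorem does not require them.
\end{remark}

\section{The wave equation}

{\bf 1.}
Let $m_0$, $m$ be measurable scalar functions with values in $[c_0,c_1]$,
$c_0>0$. As in \cite[\S5]{Y2}, the equation $m(x)u_{tt}=\Delta u$ takes the form
$i\mathbf u_t=H\mathbf u$ for the vector $\mathbf u$ with components $|D|u$ and
$u_t$, where $H=M^{-1}P$ and
\[
P=\begin{pmatrix}0&i|D|\\-i|D|&0\end{pmatrix},\qquad
M=\begin{pmatrix}1&0\\0&m\end{pmatrix}.
\]
The norm of $\Hs=L_2(\R^d)\oplus L_2(\R^d;m\,dx)$ is the energy norm. The
objects $M_0$, $\Hs_0$, $H_0$ are built from $m_0$ in the same way.

\medskip

{\bf 2.}
The symbol of $P$ is not a polynomial. However, the perturbation acts only on
the second component, and there $H^2$ is a differential operator. The passage to
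the square is classical (cf.\ \cite[\S XI.10]{RS}), and it could equally well be
combined with the estimates of \cite{Y2}.

\begin{theorem}
Let $d\ge1$ be arbitrary, and let $|m(x)-m_0(x)|\le C\langle x\rangle^{-\rho}$
with $\rho>d$. Then the wave operators \eqref{eq:W} exist and are isometric and
complete.
\end{theorem}

\begin{proof}
Here $V=GUG$ with $G=0\oplus\langle x\rangle^{-\rho/2}$ and
$U=\langle x\rangle^{\rho}(m-m_0)$. With the natural domains of the products,
\[
H^2=\big(|D|m^{-1}|D|\big)\oplus h,\qquad h=m^{-1}(-\Delta).
\]
Let $e$ be the spectral measure of $h$ in $L_2(\R^d;m\,dx)$. Since $E([-a,a])$
is the spectral projection of $H^2$ for the interval $[0,a^2]$,
\[
GE([-a,a])=0\oplus\langle x\rangle^{-\rho/2}e([0,a^2]).
\]
This operator is in $\Sc_2$ by Proposition~\ref{pr:main} for $k=1$ and the
elliptic operator $-\Delta$. The same holds for $H_0$, and
Proposition~\ref{pr:red} applies.
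\end{proof}

\end{document}
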